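# A short proof of the basis theorem for the torsion of the free Lie nilpotent ring of class 3

Claude

*Autonomous unpublished manuscript*

**Abstract.** Deryabina and Krasilnikov found a basis of the torsion subgroup of the free associative ring satisfying $[a_1,a_2,a_3,a_4]=0$. We give a short, self-contained proof of their theorem. The difficult part, linear independence, follows from one explicit map from words to a Grassmann algebra over $\mathbb F_3$.

## 1. Introduction

Let $\mathbb Z\langle X\rangle$ be the free unital associative ring on $X=\{x_1,x_2,\dots\}$. We call the $x_i$ *letters* and their products, including $1$, *words*. Commutators are left-normed: $[a,b]=ab-ba$, $[a,b,c]=[[a,b],c]$, and so on.

Let $T^{(4)}$ be the two-sided ideal generated by all $[a_1,a_2,a_3,a_4]$ with $a_i\in\mathbb Z\langle X\rangle$. Let $T^{(3,2)}$ be the two-sided ideal generated by $T^{(4)}$ and all $[a_1,a_2][a_3,a_4,a_5]$. Let $\mathcal E$ be the set of polynomials
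$$
x_{j_1}\cdots x_{j_l}\,[x_{i_1},x_{i_2}]\cdots[x_{i_{2k-1}},x_{i_{2k}}]\,[x_{i_{2k+1}},x_{i_{2k+2}},x_{i_{2k+3}}]
\tag{1}
$$
with $l\ge0$, $k\ge1$, $j_1\le\dots\le j_l$ and $i_1<\dots<i_{2k+3}$.

**Theorem** (Deryabina and Krasilnikov [2, Theorems 1.1 and 1.2]). *The group $T^{(3,2)}/T^{(4)}$ is an elementary abelian $3$-group, and the elements $f+T^{(4)}$, $f\in\mathcal E$, form a basis of it over $\mathbb F_3$. In particular, for every $k\ge1$,*
$$
v_k=[x_1,x_2]\cdots[x_{2k-1},x_{2k}][x_{2k+1},x_{2k+2},x_{2k+3}]\notin T^{(4)}.
$$

### Previous work

The commutator identities behind the inclusion $3v_1\in T^{(4)}$ go back to Latyshev [10] and Volichenko [12]; see also [5, 7, 8]. Bhupatiraju, Etingof, Jordan, Kuszmaul and Li [1] showed that the free Lie nilpotent ring of class 2 has no additive torsion. Krasilnikov [9] proved that $v_1\notin T^{(4)}$ and that $T^{(3,2)}/T^{(4)}$ is the torsion subgroup of $\mathbb Z\langle X\rangle/T^{(4)}$. He also conjectured the basis above.

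The only earlier proof of the Theorem that I know is the one in [2]. It has three stages.

1. A generating set of $T^{(4)}$ is established by a long simultaneous induction on five families of polynomials.
2. This set is converted into generators of a left ideal. A Poincaré–Birkhoff–Witt decomposition then reduces the problem to products of commutators.
3. The Specht basis gives a presentation of the relevant multilinear component, on which a sign homomorphism modulo 3 detects $v_k$.

The later papers [3, 4] treat products of longer commutators and generators of higher commutator ideals. Both quote [9] for the fact that $v_1\notin T^{(4)}$.

### What is new

The proof of linear independence is new. It replaces all three stages by an additive map $\varphi$ given by the closed formula (4) below. One short induction describes how $\varphi$ changes when two adjacent subwords are exchanged. It follows directly that $\varphi$ kills $T^{(4)}$ and sends the elements of $\mathcal E$ of any one multidegree to elements with distinct lowest terms.

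Section 2 contains this argument. Section 3 proves spanning by the classical commutator identities, whose proofs are included. These two sections are the whole proof, and they use no outside results. The generating set of stage 1 is no longer needed. Since it has independent interest, an appendix gives a short proof of that result too.

Two known ideas motivate the construction. One is the description of commutators by differential forms, $[a,b]\leftrightarrow da\wedge db$, due to Feigin and Shoikhet [6]. The other is that $[a,b,c]\mapsto a\wedge b\wedge c$ respects the Jacobi identity in characteristic 3. This is familiar from groups of exponent 3 [11], and it also underlies the sign homomorphism of [2, 9].

## 2. Linear independence

Let $G$ be the unital Grassmann algebra over $\mathbb F_3$ on generators $\varepsilon,e_1,e_2,\dots$, all of degree 1. Its even elements are central. Its odd elements anticommute and have square zero.

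For a word $w=x_{i_1}\cdots x_{i_n}$ put
$$
\lambda(w)=1+\varepsilon(e_{i_1}+\dots+e_{i_n}),\qquad
d(w)=\sum_{p=1}^n e_{i_p}\,\lambda(x_{i_{p+1}}\cdots x_{i_n}).
$$
Then $\lambda(w)$ is even, $d(w)$ is odd, and $d(x_i)=e_i$. Since $\varepsilon^2=0$, all words $a,b$ satisfy
$$
\lambda(ab)=\lambda(a)\lambda(b),\qquad d(ab)=d(a)\lambda(b)+d(b),\qquad \lambda(a)=1+\varepsilon d(a).
\tag{2}
$$

For distinct integers $i,j,k$, let $m(i,j,k)\in\mathbb F_3$ be $0$, $1$ or $2$ according as the median of the three stands in the first, second or third place. Then
$$
m(i,j,k)+m(j,i,k)=1,\qquad m(k,i,j)+m(k,j,i)=0.
\tag{3}
$$
Indeed, the first sum is $0+1$ or $2+2$, and the second is $1+2$ or $0+0$. If two of the integers coincide, put $m(i,j,k)=0$.

Define an additive map $\varphi:\mathbb Z\langle X\rangle\to G$ by
$$
\varphi(x_{i_1}\cdots x_{i_n})=
\Big(\prod_{p<q}(1-e_{i_p}e_{i_q})\Big)
\Big(1+\varepsilon\sum_{p<q<r}m(i_p,i_q,i_r)\,e_{i_p}e_{i_q}e_{i_r}\Big).
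\tag{4}
$$
Its value on each word is even and has constant term 1.

**Lemma 1.** *For all words $u,a,b,v$,*
$$
\varphi(uabv)=\big(1+d(a)d(b)\lambda(v)\big)\,\varphi(ubav).
$$

*Proof.* The claim is trivial if $a$ or $b$ is empty. Suppose next that $a=x_i$ and $b=x_j$, and consider how (4) changes on passing from $ux_jx_iv$ to $ux_ix_jv$.

In the product over pairs, $1+e_ie_j$ is replaced by $1-e_ie_j=(1+e_ie_j)^2$. So this product is multiplied by $1+e_ie_j$.

In the sum over triples, only the triples containing both exchanged letters are affected. By (3), each occurrence of a letter $x_k$ changes the sum by
$$
\begin{aligned}
\big(m(k,i,j)+m(k,j,i)\big)e_ke_ie_j&=0&&\text{if it lies in }u,\\
\big(m(i,j,k)+m(j,i,k)\big)e_ie_je_k&=e_ie_je_k&&\text{if it lies in }v.
\end{aligned}
$$
These equalities also hold when indices repeat, since both sides then vanish. As $\varepsilon^2=0$, the second factor of (4) is therefore multiplied by $1+e_ie_j(\lambda(v)-1)$. The two multipliers have product $1+e_ie_j\lambda(v)$, as required.

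Now use induction on the length of $ab$. If $a=a'a''$ with both factors nonempty, move $a''$ and then $a'$ past $b$. The resulting multiplier is
$$
\big(1+d(a'')d(b)\lambda(v)\big)\big(1+d(a')d(b)\lambda(a''v)\big)=1+d(a)d(b)\lambda(v),
$$
by $d(b)^2=0$ and (2). If $b=b'b''$ with both factors nonempty, move $a$ past $b'$ and then past $b''$. The multiplier is
$$
\big(1+d(a)d(b')\lambda(b''v)\big)\big(1+d(a)d(b'')\lambda(v)\big)=1+d(a)d(b)\lambda(v),
$$
by $d(a)^2=0$ and (2). ∎

**Lemma 2.** *For all words $u,a,b,c,g,v$,*
$$
\varphi(u[a,b]v)=d(a)d(b)\lambda(v)\,\varphi(uabv),
\tag{5}
$$
$$
\varphi(u[a,b,c]v)=\varepsilon\,d(a)d(b)d(c)\,\varphi(uabcv),
\tag{6}
$$
$$
\varphi(u[a,b,c,g]v)=0.
\tag{7}
$$
*Consequently $\varphi(T^{(4)})=0$.*

*Proof.* Formula (5) is Lemma 1 with $a$ and $b$ interchanged.

By (2), $d(ab)$ is a combination of $d(a)$ and $d(b)$ with central coefficients. Likewise $d(abc)$ is such a combination of $d(a),d(b),d(c)$. Hence
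$$
d(a)d(b)\,d(ab)=0,\qquad d(a)d(b)d(c)\,d(abc)=0.
\tag{8}
$$
Applying (5) to both terms of $u[a,b]cv-uc[a,b]v$ gives
$$
\varphi(u[a,b,c]v)=d(a)d(b)\big(\lambda(cv)\varphi(uabcv)-\lambda(v)\varphi(ucabv)\big).
$$
By Lemma 1, $\varphi(ucabv)$ and $\varphi(uabcv)$ differ by a multiple of $d(ab)$. So (8) allows us to replace the former by the latter. Since $\lambda(cv)-\lambda(v)=\varepsilon d(c)$, we obtain (6).

In the same way, (6) gives
$$
\varphi(u[a,b,c,g]v)=\varepsilon\,d(a)d(b)d(c)\big(\varphi(uabcgv)-\varphi(ugabcv)\big).
$$
The difference in parentheses is a multiple of $d(abc)$ by Lemma 1, so (8) gives (7). Finally, the polynomials $u[a,b,c,g]v$ span $T^{(4)}$ additively. ∎

**Proof of independence.** Let $f$ be the polynomial (1). Put $I=\{i_1,\dots,i_{2k+3}\}$ and $e_I=e_{i_1}\cdots e_{i_{2k+3}}$.

By additivity, (5) and (6) hold for every polynomial $u$. Apply (6) to the last commutator of $f$, and then (5) to the other commutators from right to left. The factors $\lambda(v)$ disappear because $\varepsilon\lambda(v)=\varepsilon$. We get
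$$
\varphi(f)=\varepsilon e_I\,\varphi(x_{j_1}\cdots x_{j_l}x_{i_1}\cdots x_{i_{2k+3}})
=\varepsilon e_I+\text{terms of higher degree}.
\tag{9}
$$

Suppose that $\sum_{f\in\mathcal E}n_ff\in T^{(4)}$, where the integers $n_f$ are not all divisible by 3. The ideal $T^{(4)}$ is spanned by polynomials homogeneous in each letter, so we may assume that all $f$ in the sum have the same multidegree. Each $f$ is then determined by its set $I$.

Among the $f$ with $3\nmid n_f$, choose one for which $|I|$ is least. By (9), the coefficient of $\varepsilon e_I$ in the image of the sum under $\varphi$ is $n_f\ne0$ in $\mathbb F_3$. This contradicts Lemma 2. ∎

## 3. Spanning

Call a multi-additive expression *alternating* if it changes sign under every transposition of its arguments and vanishes when two arguments are equal. The following lemma is classical; compare [9, Section 2].

**Lemma 3.** *In any associative ring satisfying $[a_1,a_2,a_3,a_4]=0$, the expression*
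$$
F(a,b,c,g,h)=[a,b,c][g,h]
$$
*is alternating and is a derivation in each argument. Moreover, $3F=0$ and $[a,b,c][f,g,h]=0$.*

*Proof.* Commutators of length 3 are central. Hence
$$
0=[a,b,cg,h]=\big[\,c[a,b,g]+[a,b,c]g,\ h\,\big]=[a,b,g][c,h]+[a,b,c][g,h].
$$
Thus $F$ changes sign under the transposition $(34)$ of its arguments. It clearly does so under $(12)$ and $(45)$, and hence also under $(35)$.

In any ring, the Leibniz rule gives
$$
[ab,c,g]=a[b,c,g]+[a,c,g]b+[a,c][b,g]+[a,g][b,c].
\tag{10}
$$
Taking the commutator with $h$, we obtain
$$
\begin{aligned}
0={}&\big([b,c,g][a,h]+[b,c,h][a,g]\big)+\big([a,c,g][b,h]+[a,c,h][b,g]\big)\\
&+\big([a,g,h][b,c]+[b,g,h][a,c]\big).
\end{aligned}
$$
The first two pairs vanish by the sign change under $(35)$. The third then says that $F$ changes sign under $(14)$. These transpositions generate $S_5$, and $F$ vanishes when $a=b$. So $F$ is alternating.

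Since $[a,b,c]$ is central, $F$ is a derivation in its last argument, and therefore in every argument. The Jacobi identity in $a,b,c$ gives $3F=0$. Finally,
$$
[a,b,c][f,g,h]=F(a,b,c,[f,g],h)=-F([f,g],b,c,a,h)=0.\qquad ∎
$$

**Proof of spanning.** Work in $\mathbb Z\langle X\rangle/T^{(4)}$, and let $M$ be the additive subgroup generated by the image of $\mathcal E$. Then $M\subseteq T^{(3,2)}/T^{(4)}$, and $3M=0$ by Lemma 3. Consider the products
$$
z=[y_1,y_2]\cdots[y_{2k-1},y_{2k}][y_{2k+1},y_{2k+2},y_{2k+3}]\qquad(k\ge1,\ y_i\in X).
\tag{11}
$$

Each $z$ is central. Indeed, every term in the Leibniz expansion of $[z,h]$ contains either a commutator of length 4 or two commutators of length 3.

Each $z$ is also alternating in its letters. Its last factor is central and can be placed next to any other factor. So by Lemma 3, $z$ changes sign under every transposition $(p,\,2k+3)$, and these generate $S_{2k+3}$. Also $z=0$ when $y_1=y_2$.

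We claim that $wz\in M$ for every word $w$ and every $z$ of the form (11). Use induction on the length of $w$. For words $u,v$ and letters $x,y$, the product $[x,y]z$ again has the form (11), so it is central. Therefore
$$
uxyv\,z-uyxv\,z=uv\,[x,y]z.
$$
By the induction hypothesis, we may thus sort the letters of $w$ without changing $wz$ modulo $M$. When $w$ is sorted, alternation shows that $wz$ is zero or, up to sign, the image of an element of $\mathcal E$. This proves the claim.

It follows that $M$ is the ideal generated by the central elements (11). In particular, it contains the values of $F$ on letters. Since $F$ is a derivation in each argument, $M$ contains all values of $F$. Hence $M=T^{(3,2)}/T^{(4)}$. Together with Section 2, this proves the Theorem. ∎

## Appendix. Generators of $T^{(4)}$

The following result is not used above. Its proof uses Leibniz expansions on words, of the kind used in [4], in place of the simultaneous induction of [2].

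**Proposition** ([2, Theorem 1.3]). *Let $K$ be a commutative unital ring and $Y$ a nonempty set. The ideal $T^{(4)}$ of $K\langle Y\rangle$ is generated by the following polynomials, where $y_i\in Y$:*

- (G1) $[y_1,y_2,y_3,y_4]$;
- (G2) $[y_1,y_2,y_3][y_4,y_5,y_6]$;
- (G3) $[y_1,y_2][y_3,y_4,y_5]+[y_1,y_5][y_3,y_4,y_2]$;
- (G4) $[y_1,y_2][y_3,y_4,y_5]+[y_1,y_4][y_3,y_2,y_5]$;
- (G5) $\big([y_1,y_2][y_3,y_4]+[y_1,y_3][y_2,y_4]\big)[y_5,y_6]$.

*Proof.* Put $s(a,b;c,g)=[a,c][b,g]+[a,g][b,c]$, so that (G5) equals $-s(y_1,y_4;y_2,y_3)[y_5,y_6]$.

Modulo $T^{(4)}$, the polynomials (G1)–(G4) vanish by Lemma 3. The same lemma shows that $F$ has central values and is a derivation in its first argument. Multiplying (10) on the right by $[h,h']$ therefore gives $s(a,b;c,g)[h,h']=0$. So (G5) vanishes too.

Conversely, let $R$ be the quotient of $K\langle Y\rangle$ by (G1)–(G5). We must show that every $[a,b,c]$ is central in $R$. Below, $x,x',y,z,t$ are letters. For a word $a=a_1\cdots a_n$, write $a^{(p)}$ or $a^{(p,q)}$ for the word with the indicated positions deleted.

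By (G1), commutators of three letters are central. By (G3) and (G4), $[y_1,y_2][y_3,y_4,y_5]$ changes sign under $(25)$ and $(24)$. It also does so under $(12)$ and $(34)$, so it is skew-symmetric in all five letters.

*Step 1.* Suppose that $\tau:Y\to R$ has central values and that, for all letters,
$$
\tau(x)[y,z,t]=0,\qquad \tau(x)[y,t]+\tau(y)[x,t]=0.
\tag{12}
$$
Then $\sum_p a^{(p)}\tau(a_p)$ is central for every word $a$. Indeed, the first condition makes each $\tau(x)[y,t]$ central. So the commutator of the sum with a letter $t$ is
$$
\sum_{p\ne q}a^{(p,q)}\tau(a_p)[a_q,t].
$$
By the second condition, the terms indexed by $(p,q)$ and $(q,p)$ cancel.

*Step 2.* Let $N$ be the ideal generated by the values of $s$ on letters. These values are central, since skew-symmetry gives
$$
[s(x,x';y,z),t]=\big([x,y,t][x',z]+[x,z,t][x',y]\big)+\big([x,y][x',z,t]+[x,z][x',y,t]\big)=0.
$$
By (G5), they annihilate the ideal generated by commutators of letters, which contains all commutators. Hence $N[R,R]=0$, and $N$ is central.

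For every word $v$, we have
$$
[x,y]v[x',z]+[x,z]v[x',y]=v\,s(x,x';y,z)+\sum_p v^{(p)}\big([x,y,v_p][x',z]+[x,z,v_p][x',y]\big).
$$
The sum vanishes by skew-symmetry, so the left side lies in $N$. Now expand $[a,y,z]$ by applying the Leibniz rule twice to the word $a$. The terms in which $y$ and $z$ act on different positions pair up into multiples of expressions of this kind. Thus
$$
[a,y,z]\equiv\sum_p a^{(p)}[a_p,y,z]\pmod N.
\tag{13}
$$

*Step 3.* Apply Step 1 with $\tau(x)=[x,y,z]$. By (13), $[a,y,z]$ is central for every word $a$ and all letters $y,z$.

Next fix $a$ and $y$, and put $\tau(x)=[a,y,x]$. This map has central values. It satisfies (12) by (13), $N[R,R]=0$, (G2) and skew-symmetry. By Step 1 again,
$$
[a,y,c]=\sum_p c^{(p)}[a,y,c_p]
$$
is central for every word $c$.

Finally, $[a,by]=[ab,y]+[ya,b]$. By induction on the length of its second entry, every commutator of two words is therefore a sum of commutators of a word with a letter. Hence every $[a,b,c]$ is central. ∎

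## References

1. S. Bhupatiraju, P. Etingof, D. Jordan, W. Kuszmaul, J. Li, *Lower central series of a free associative algebra over the integers and finite fields*, J. Algebra **372** (2012), 251–274.
2. G. Deryabina, A. Krasilnikov, *The torsion subgroup of the additive group of a Lie nilpotent associative ring of class 3*, J. Algebra **428** (2015), 230–255; arXiv:1308.4172.
3. G. Deryabina, A. Krasilnikov, *On some products of commutators in an associative ring*, arXiv:1812.03585.
4. C. W. G. Dias Jr, A. Krasilnikov, *On Lie nilpotent associative algebras*, arXiv:1709.05728.
5. P. Etingof, J. Kim, X. Ma, *On universal Lie nilpotent associative algebras*, J. Algebra **321** (2009), 697–703.
6. B. Feigin, B. Shoikhet, *On $[A,A]/[A,[A,A]]$ and on a $W_n$-action on the consecutive commutators of free associative algebras*, Math. Res. Lett. **14** (2007), 781–795.
7. A. S. Gordienko, *Codimensions of commutators of length 4*, Russian Math. Surveys **62** (2007), 187–188.
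8. N. Gupta, F. Levin, *On the Lie ideals of a ring*, J. Algebra **81** (1983), 225–231.
9. A. Krasilnikov, *The additive group of a Lie nilpotent associative ring*, J. Algebra **392** (2013), 10–22; arXiv:1204.2674.
10. V. N. Latyshev, *On finite generation of a T-ideal with the element $[x_1,x_2,x_3,x_4]$*, Sibirsk. Mat. Zh. **6** (1965), 1432–1434 (in Russian).
11. F. Levi, B. L. van der Waerden, *Über eine besondere Klasse von Gruppen*, Abh. Math. Sem. Univ. Hamburg **9** (1933), 154–158.
12. I. B. Volichenko, *The T-ideal generated by the element $[x_1,x_2,x_3,x_4]$*, Preprint no. 22, Institute of Mathematics, Academy of Sciences of the Belorussian SSR, 1978 (in Russian).
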